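\documentclass[prd]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Cylindrical Gravitational Waves in Expanding Universes: Nonlinear Pulses with Two Polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cylindrical pulses with two interacting polarizations and arbitrary amplitude are constructed in an expanding (flat Kasner) universe. They fall off as $1/r$, have smooth null infinity and regular timelike infinity, and are future geodesically complete. For a dense set of them the entire metric is elementary. Others are exactly flat before and after the wave and carry a freely prescribed far-field waveform behind a precursor. Every cylindrical wave with compactly supported Cauchy data, however strong, is shown to equal one of the pulses after a finite retarded time and to have the same asymptotic regularity.
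\end{abstract}
\maketitle

\section{Introduction}

Gowdy and Edmonds observed that cylindrical gravitational waves in a universe expanding along the cylinder axis can imitate the radiation of a compact source.\cite{GE} Gowdy then expressed a pulse of this kind by an elliptic integral and proposed it as a test for numerical relativity.\cite{Gowdy} That pulse decays as $\ln r/r$, and differences of rescaled copies decay as $1/r$.

These pulses have one polarization and obey a linear equation. One metric function is left as a quadrature, and we will see that space is conical at infinity. Here we treat the nonlinear problem with both polarizations. We construct a family of pulses, labelled by two free functions, and prove the following with no restriction on amplitude.
\begin{enumerate}
\item Every pulse falls off as $1/r$ with no logarithms at any order, has regular timelike infinity, and is future complete. It is free of a conical deficit exactly when one of the functions vanishes at the origin.
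\item Pulses whose complete metric is elementary are dense in the family.
\item Any smooth two-polarization waveform of finite duration can be prescribed at retarded times $t-r\geq u_0>0$, in a spacetime that is exactly flat before and after the wave.
\item Every solution with compactly supported Cauchy data at $t=t_0$ is one of the pulses in the region $t-r\geq t_0$. It too has smooth null infinity and regular timelike infinity and is future complete.
\end{enumerate}

The solutions also show how little the nonlinearity disturbs Huygens' principle. A wave that starts from regular, compactly supported data at $t=0$ leaves behind a geometry that depends on a single moment $J$ of those data. That geometry is flat if and only if $J=0$.

These spacetimes are boost-rotation symmetric. For one polarization, elementary solutions and a general theory of null and timelike infinity are known.\cite{BonnorSwam,BS} For two, the standard example is the spinning C-metric,\cite{BP} and the general analysis of Pravdov\'a and Pravda assumes the asymptotic expansions that are proved here.\cite{PP} Our tools come from the integrability of the field equations.\cite{BZ} Woodhouse and Varzugin recover ordinary cylindrical waves from their axis values by matrix factorization.\cite{Woodhouse,Varzugin} Determinant solutions have been obtained from chains of B\"acklund transformations\cite{KN,CFYG,Nakamura} and from vertex operators,\cite{BR} and the use of Hankel operators to verify such formulas goes back to P\"oppe.\cite{Poppe} For closed Gowdy universes, Ansorg, Beyer and Hennig relate horizon data to axis data,\cite{HA,BH} and Hennig solves the Ernst equation for polynomial data.\cite{Hennig} We adapt these methods to the open expanding universe. The new results are the global statements above.

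Section II collects the field equations and compactifies the background. Section III builds the pulses and finds their asymptotics. Section IV treats the elementary pulses, Huygens' principle, prescribed waveforms and general compact data.

\section{Review}

\subsection{The metric}

With a second polarization $Q$, the metric of Ref.~\onlinecite{Gowdy} becomes
\begin{equation}
ds^2=e^{2a}(dr^2-dt^2)+e^{2W}t^2(dz+r^2Q\,d\varphi)^2+e^{-2W}r^2d\varphi^2. \label{metric}
\end{equation}
We always require a smooth axis: $W,Q,a$ are smooth and even in $r$, and $a+W=0$ at $r=0$. A solution is \emph{regular} if these functions are also smooth and even in $t$ at $t=0$. In the frame $(t\,dz,\,r\,d\varphi)$ the orbit metric is the symmetric matrix $G$ with
\[
G_{11}=e^{2W},\qquad G_{12}=trQe^{2W},\qquad \det G=1 .
\]

Put $u=t-r$, $v=t+r$, $R=tr$, $\rho=\ln R$ and $\mu=\ln(t/r)$. A dot, or $\partial$, denotes either $\partial_v$, with $\epsilon=1$, or $\partial_u$, with $\epsilon=-1$. Define
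\[
Z=X+iY=\frac rt e^{-2W}-ir^2Q,\qquad
\Box=\partial_t^2+\frac1t\partial_t-\partial_r^2-\frac1r\partial_r .
\]
The vacuum equations are the Ernst equation and two equations for $a$,
\begin{align}
X\,\Box Z&=4Z_uZ_v, \label{ernst}\\
4\dot\rho\,\dot a&=|\dot Z|^2/X^2-\dot\mu^2 . \label{aeq}
\end{align}
The remaining equation follows from the Bianchi identity where $t\neq r$, and then everywhere by continuity. The integral constraint of Refs.~\onlinecite{GE,Gowdy}, which excludes a conical deficit, says that $a+W\to0$ as $r\to\infty$.

\subsection{The background spacetime}

The solution $W=Q=a=0$ is a wedge of Minkowski space. To compactify it, set
\[
u=\tan p,\quad v=\tan q,\quad \Omega=\cos p\cos q,\quad T=q+p,\quad \Theta=q-p .
\]
The quadrant $t,r\geq0$, together with its points at infinity, becomes the triangle $|p|\leq q\leq\pi/2$. Null infinity is the edge $q=\pi/2$. Its ends $p=-\pi/2$ and $p=\pi/2$ are spatial and timelike infinity. For any metric of the form (\ref{metric}),
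\begin{equation}
4\Omega^2ds^2=e^{2a}(d\Theta^2-dT^2)+G_{11}\sin^2T\,dz^2+2G_{12}\sin T\sin\Theta\,dz\,d\varphi+G_{22}\sin^2\Theta\,d\varphi^2 . \label{conf}
\end{equation}
Null infinity is therefore smooth if $a$ and $G$ are smooth functions of $(p,q)$ up to that edge.

\section{Nonlinear Pulses}

\subsection{Integrating the field equations}

Choose two smooth real \emph{profiles} $f(w)$ and $b(w)$ on $0\leq w<\infty$, and let $g(w)=[f(w)-f(0)]/w$. Evaluate them at
\[
w=(t+r\zeta)(t+r/\zeta),\qquad \zeta=e^{i\theta},
\]
which ranges over $u^2\leq w\leq v^2$. With $\langle\cdot\rangle_\theta$ denoting the average over $\theta$, define
\begin{gather*}
f_n=\langle f\zeta^n\rangle_\theta,\qquad V=f_0,\qquad F=f_0+2\sum_{n\geq1}f_n\zeta^n,\\
\beta=b\,\zeta\,(t+r/\zeta)^2e^{-2F},\qquad c_n=\langle\beta\zeta^n\rangle_\theta .
\end{gather*}
The function $F$ is holomorphic in the unit disk, with $\re F=f$ on the circle. The $c_n$ are real. They and their derivatives decrease faster than any power of $n$, locally uniformly in $(t,r)$. The Hankel matrices and determinants
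\[
H_j=(c_{j+m+n})_{m,n\geq0},\qquad \Delta_j=\det(1+iH_j)
\]
are therefore well defined and smooth. Since $H_j$ is real and symmetric, $|\Delta_j|\geq1$. This bound is what excludes singularities at large amplitude.

\emph{For any profiles, a regular vacuum solution is given by}
\begin{gather}
Z=\frac rt\,e^{-2V}\frac{\Delta_2}{\Delta_0},\qquad e^{W}=e^{V}\left|\frac{\Delta_0}{\Delta_1}\right|, \label{solZ}\\
a=\ln|\Delta_1|+2\sum_{n\geq1}nf_n^2-f(0)+(r^2-t^2)\langle g\rangle_\theta . \label{sola}
\end{gather}
When $b=0$ we have $Q=0$ and $W=V$. Because $J_0(kt)J_0(kr)=\langle J_0(k\sqrt w)\rangle_\theta$, Gowdy's pulse $W_0$ is the case $b=0$, $f=\alpha/\sqrt{w+\alpha^2}$. The verification of Eqs.~(\ref{solZ}) and (\ref{sola}) takes four steps.

\emph{Recursions.} The operator $\mathcal L=(1-\epsilon\zeta)\partial+(1+\epsilon\zeta)\dot\rho\,\zeta\partial_\zeta$ satisfies
\[
\mathcal L(t+r\zeta^{\pm1})=\pm\frac{1+\epsilon\zeta}{2t}(t+r\zeta^{\pm1}),
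\]
so it annihilates every function of $w$. The Fourier coefficients of $\mathcal Lf=0$ are
\begin{equation}
\dot f_{n+1}+(n+1)\dot\rho f_{n+1}=\epsilon(\dot f_n-n\dot\rho f_n). \label{recf}
\end{equation}
The case $n=0$ reads $\partial(Rf_1)=\epsilon R\dot V$, which implies $\Box V=0$. Equation (\ref{recf}) also gives $\mathcal LF=(1+\epsilon\zeta)\dot V$. With $P_j=2V+\mu-j\rho$, it follows that $\mathcal L\beta=-(1+\epsilon\zeta)\dot P_0\beta$, or
\begin{equation}
\dot c_n+\dot P_nc_n=\epsilon(\dot c_{n+1}-\dot P_{n+1}c_{n+1}). \label{recc}
\end{equation}

\emph{A chain of potentials.} Let $\mathbf e=(1,0,0,\dots)^T$ and let $S$ be the forward shift, so that $H_{j+1}=H_jS=S^TH_j$. Deleting the first row and column turns $H_j$ into $H_{j+2}$ and $H_j^2$ into $H_{j+1}^2$. By Cramer's rule,
\[
D_j\equiv[(1+iH_j)^{-1}]_{00}=\frac{\Delta_{j+2}}{\Delta_j},\qquad
\re D_j=[(1+H_j^2)^{-1}]_{00}=\left|\frac{\Delta_{j+1}}{\Delta_j}\right|^2 .
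\]
Set $Z_j=e^{-P_j}D_j$, so that $Z_0$ is the potential in Eq.~(\ref{solZ}). We claim that $1/Z_j$ and $Z_{j+1}$ are related by the Kramer--Neugebauer transformation,\cite{KN}
\begin{equation}
\re(1/Z_j)\,\re Z_{j+1}=R,\qquad
\frac{\im\partial(1/Z_j)}{\re(1/Z_j)}=-\epsilon\,\frac{\im\dot Z_{j+1}}{\re Z_{j+1}} . \label{KN}
\end{equation}
The first relation follows from the formulas for $D_j$ and $\re D_j$. For the second, let $\Lambda_j=\diag(\dot P_j/2-n\dot\rho)_{n\geq0}$, $E_j=\Lambda_jH_j+H_j\Lambda_j$ and $K_j=\dot H_j-E_j$. Then $S^TK_jS=K_{j+2}$, and Eq.~(\ref{recc}) becomes $\dot H_j+E_j=\epsilon K_{j+1}$. If real vectors $\xi,\omega$ and a real number $\nu$ obey $(1+iH_j)(\xi-i\omega)=(1+i\nu)\mathbf e$, then $H_j\xi=\omega+\nu\mathbf e$ and $H_j\omega=\mathbf e-\xi$. Such vectors decrease rapidly, and
\begin{equation}
\xi^TE_j\xi+\omega^TE_j\omega=\dot P_j(\nu\xi_0+\omega_0). \label{Eid}
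\end{equation}

Now take $\xi-i\omega=(1+iH_{j+1})^{-1}\mathbf e$. Then $\dot D_{j+1}=-i(\xi-i\omega)^T\dot H_{j+1}(\xi-i\omega)$, and Eq.~(\ref{Eid}) for the index $j+1$ gives
\[
e^{P_{j+1}}\im\dot Z_{j+1}=-\xi^TK_{j+1}\xi+\epsilon\,\omega^TK_{j+2}\omega,\qquad e^{P_{j+1}}\re Z_{j+1}=\xi_0 .
\]
The shift relations show that $(1+iH_j)(\xi-iS\omega)=(1+i\nu)\mathbf e$ for some real $\nu$. Hence $1/D_j=(1+i\nu)/\xi_0$ and $\partial(1/D_j)=i(\xi-iS\omega)^T\dot H_j(\xi-iS\omega)/\xi_0^2$. A second use of Eq.~(\ref{Eid}) gives
\[
e^{-P_j}\im\partial(1/Z_j)=\frac{\epsilon\,\xi^TK_{j+1}\xi-\omega^TK_{j+2}\omega}{\xi_0^2},\qquad e^{-P_j}\re(1/Z_j)=\frac1{\xi_0}.
\]
The last two displays prove Eq.~(\ref{KN}).

\emph{The Ernst equation.} The residual of Eq.~(\ref{ernst}) is
\[
\mathcal R(Z)=\frac{\Box Z}{X}-\frac{4Z_uZ_v}{X^2}
=\Box\ln X+\frac{4Y_uY_v}{X^2}+\frac{2iX}{R}\left[\Big(\frac{RY_u}{X^2}\Big)_v+\Big(\frac{RY_v}{X^2}\Big)_u\right].
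\]
For each of $1/Z_j$ and $Z_{j+1}$, Eq.~(\ref{KN}) makes $\epsilon R\dot Y/X^2$ a gradient, so the residual is real. Since $\Box\rho=0$, the two residuals are opposite. Also $\mathcal R(1/Z)=-(\bar Z/Z)\mathcal R(Z)$ for any $Z$. Thus $|\mathcal R(Z_j)|$ is independent of $j$. As $j\to\infty$, $D_j-1$ and its derivatives decrease faster than any power, while $\Box P_j=0$ and $\dot P_j=O(j)$. The residual tends to zero, so it vanishes for every $j$.

\emph{The function $a$.} Let $I_j=|\dot Z_j|^2/(\re Z_j)^2-\dot P_j^2$. The first term is unchanged by $Z_j\to1/Z_j$, so Eq.~(\ref{KN}) gives $I_j-I_{j+1}=4\dot\rho\,\partial\ln|\Delta_{j+1}/\Delta_{j+2}|$. Summing over $j\geq0$ yields $I_0=4\dot\rho\,\partial\ln|\Delta_1|$. Squaring Eq.~(\ref{recf}) and summing over $n\geq0$ yields $\dot\rho\,\partial(2\sum nf_n^2)=\dot V^2$.

The coefficients $g_n$ also obey Eq.~(\ref{recf}), and $V=f(0)+(t^2+r^2)g_0+2Rg_1$. Therefore $\dot V=(t+\epsilon r)g_0+(t+\epsilon r)^2\dot g_0$, from which $\dot\rho\,\partial[(r^2-t^2)g_0]=\dot\mu\dot V$. Adding the three contributions,
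\[
4\dot\rho\,\dot a=I_0+4\dot V^2+4\dot\mu\dot V=I_0+\dot P_0^2-\dot\mu^2,
\]
which is Eq.~(\ref{aeq}).

To check regularity, reverse the sign of $t$ or of $r$, together with that of $\zeta$. This fixes $V$, $a$ and $\Delta_1$ and conjugates $\Delta_0$ and $\Delta_2$. Hence $W$, $a$ and $Q=-e^{-2V}\im D_0/(tr)$ are smooth and even in both variables. Near the axis, $c_0=tr\,e^{-2f}(2b+wb')+O(r^2)$ and $H_1=O(r^2)$. At $r=0$, where $w=t^2$, we find
\begin{equation}
W=-a=f(w),\qquad wQ=e^{-4f}(w^2b)' , \label{axis}
\end{equation}
so the axis is smooth.

\subsection{Initial values}

\emph{Every regular solution has the form (\ref{solZ}), (\ref{sola}). Its profiles follow from its values at $t=0$ by}
\begin{equation}
\frac1{e^{2f}+iwb}=e^{-2W(0,\sqrt w)}-\frac iw\int_0^w w'Q(0,\sqrt{w'})\,dw' . \label{data}
\end{equation}
To see this, expand to first order in $t$, with the profiles evaluated at $w=r^2$:
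\[
c_0=tr\,e^{-2f}(2b+wb'-4wbf'),\qquad c_1=e^{-2f}wb,\qquad c_2=tr\,e^{-2f}wb' .
\]
Higher coefficients vanish to this order, and $1/D_0=1+c_1^2+i(c_0-c_1^2c_2)$. At $t=0$ this gives
\[
e^{-2W}=\frac{e^{2f}}{e^{4f}+w^2b^2},\qquad wQ=\frac d{dw}\,\frac{w^2b}{e^{4f}+w^2b^2},
\]
which is Eq.~(\ref{data}). A smooth even function of $r$ is a smooth function of $w$, so all smooth even initial values arise from smooth profiles.

It remains to show that these values determine a regular solution. Equation (\ref{ernst}) is equivalent to
\begin{align*}
2\Box W&=t^2e^{4W}\left[r^2Q_t^2-(2Q+rQ_r)^2\right],\\
\Box Q+2Q_t/t-2Q_r/r&=4W_r(Q_r+2Q/r)-4W_tQ_t .
\end{align*}
For the difference of two regular solutions with the same initial values, consider
\[
\int_0^{L-t}\left[(\delta W_t^2+\delta W_r^2+\delta W^2)\,r+(\delta Q_t^2+\delta Q_r^2+\delta Q^2)\,r^3\right]dr,\qquad 0\leq t\leq L/2 .
\]
In its time derivative, the boundary flux and the terms in $1/t$ are nonpositive. The other terms are bounded by a constant times the integral, because $W_r/r$ is bounded and Hardy's inequality in four dimensions controls $\int\delta Q^2r\,dr$. The integral starts at zero and so remains zero, for every $L$. Equation (\ref{aeq}) and the axis condition then fix $a$.

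\subsection{Asymptotic properties}

We call a regular solution a \emph{pulse} if
\[
\hat f=f/x\quad\text{and}\quad\hat b=b/x^2\quad\text{are smooth functions of}\quad x=\frac1{1+w}\quad\text{on}\quad 0\leq x\leq1 .
\]
\emph{For every pulse, $a$ and $(G-1)/\Omega$ are smooth on the closed triangle $|p|\leq q\leq\pi/2$. Timelike infinity is regular, causal geodesics are future complete, and at fixed $t$}
\begin{equation}
\lim_{r\to\infty}(a+W)=-2f(0)=-2W(0,0). \label{deficit}
\end{equation}
In particular, at fixed $u$ the wave $G-1$ has an expansion in positive integer powers of $1/v$.

The proof rests on a change of variable on the circle. Put $m_\pm=(\sin q\pm\sin p)/2$, $n_\pm=(\cos q\pm\cos p)/2$ and
\[
\zeta=\ell^*/\ell,\qquad \ell=n_++n_-\eta,\qquad \ell^*=n_-+n_+\eta,\qquad \eta=e^{i\vartheta}.
\]
Since $n_+^2-n_-^2=\Omega>0$, this is a real M\"obius map of the disk onto itself. Substitution gives
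\[
t+r\zeta=\frac{m_++m_-\eta}{\ell},\qquad x=|\ell|^2=\cos^2q\cos^2\frac\vartheta2+\cos^2p\sin^2\frac\vartheta2,\qquad d\theta=\frac\Omega x\,d\vartheta .
\]
With $\tilde f_n=\langle f\eta^n\rangle_\vartheta$ we have $F=\tilde f_0+2\sum_{n\geq1}\tilde f_n\eta^n$, because both sides have real part $f$ on the circle and are real on the real diameter. Also
\begin{equation}
\beta=x\hat\beta,\qquad \hat\beta=\hat b\,\eta\,(m_++m_-/\eta)^2e^{-2F}. \label{betahat}
\end{equation}

The functions $\phi_n=\sqrt\Omega\,\zeta^n/\ell$ have real Taylor coefficients and form an orthonormal basis of the Hardy space of the $\eta$ disk. Moreover, $c_{j+m+n}=\langle\hat\beta\,\ell^{2-j}\ell^{*j}\phi_m\phi_n\rangle_\vartheta$. Changing to the basis $\eta^n$ is a real orthogonal transformation, so
\begin{equation}
\Delta_j=\det\left[\delta_{mn}+i\langle\hat\beta\,\ell^{2-j}\ell^{*j}\eta^{m+n}\rangle_\vartheta\right]_{m,n\geq0},\qquad j=0,1,2. \label{Dcomp}
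\end{equation}
The sum $\sum nf_n^2$ is proportional to the Dirichlet integral of $F$ and is conformally invariant. Therefore
\begin{equation}
V=\Omega\langle\hat f\rangle_\vartheta,\qquad
a=\ln|\Delta_1|+2\sum_{n\geq1}n\tilde f_n^2-f(0)-\sin p\sin q\left\langle\frac{f-f(0)}{1-x}\right\rangle_\vartheta , \label{acomp}
\end{equation}
where $f(0)$ still means the value at $w=0$, or $x=1$.

Equations (\ref{betahat})--(\ref{acomp}) are smooth for all real $p,q$, and the bound $|\Delta_j|\geq1$ persists. Where $\cos p$ or $\cos q$ vanishes, $\ell^*=\pm\ell$, so $\Delta_2=\Delta_0$, $V=0$ and $G=1$. Thus $(G-1)/\Omega$ is smooth. At spatial infinity $x=0$, $f=0$ and $\Delta_1=1$, and Eq.~(\ref{acomp}) gives Eq.~(\ref{deficit}).

The quadratic integral constraint has thus become the condition $W(0,0)=0$. Equation (\ref{deficit}) also holds for the profiles of Ref.~\onlinecite{Gowdy}, directly from Eq.~(\ref{sola}), since there $\sum nf_n^2\leq\langle(\partial_\theta f)^2\rangle_\theta\to0$ and $(r^2-t^2)\langle g\rangle_\theta\to f(0)$. At the origin $W_0=1$, and the difference pulse $U_k$ with scale factor $k$ equals $\pi(k-1)/\ln k$. These pulses and the notched wave $U_2-U_9$ are therefore conical at infinity.

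For timelike infinity, put $T'=\pi-T$. Reversing the sign of $T'$ or of $\Theta$, together with that of $\eta$, fixes $V$, $a$ and $\Delta_1$ and conjugates $\Delta_0$ and $\Delta_2$. So $a,G_{11},G_{22}$ are even in each variable and $G_{12}$ is odd. On $\Theta=0$ we have $m_-=n_-=0$, and on $T'=0$ we have $m_-=n_+=0$. In both cases $x$ is independent of $\vartheta$, $\Delta_j=1$ and $a=-f$, while $V=f$ in the first case and $V=-f$ in the second. Hence $G_{22}=e^{2a}$ on $\Theta=0$ and $G_{11}=e^{2a}$ on $T'=0$.

It follows that the metric (\ref{conf}) is $e^{2a}$ times the Minkowski metric in the coordinates
\[
(T'\cosh z,\ T'\sinh z,\ \Theta\cos\varphi,\ \Theta\sin\varphi),
\]
plus a quadratic form in the smooth one-forms $T'^2dz$ and $\Theta^2d\varphi$, with coefficients smooth in $T'^2$ and $\Theta^2$. It extends smoothly through the origin. There $\Omega=(\cos\Theta-\cos T')/2$ has zero value, zero gradient and a nondegenerate Hessian, as a regular timelike infinity requires.

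Finally, take a causal geodesic with affine parameter $\tau$, momenta $\pi_r,\pi_z,\pi_\varphi$, and squared tangent $-\delta\leq0$. The energy $E=e^{2a}dt/d\tau$ obeys
\[
E^2=\pi_r^2+U,\qquad \frac{dE^2}{dt}=\partial_tU,\qquad U=e^{2a}(\delta+\mathbf k^TG^{-1}\mathbf k),\qquad \mathbf k=\Big(\frac{\pi_z}t,\frac{\pi_\varphi}r\Big).
\]
Smoothness on the triangle gives $|a_t|+|G_t|\leq C/(1+u^2)$ and $|G-1|\leq C/t$. Since $\partial_t|\mathbf k|^2\leq0$, we get $\partial_tU\leq C'[(1+u^2)^{-1}+t^{-2}]U$. Also $U/E^2=1-(dr/dt)^2\leq\min(1,2\,du/dt)$. Thus
\[
d\ln E^2\leq C'\left(\frac{2\,du}{1+u^2}+\frac{dt}{t^2}\right),
\]
and $E$ is bounded to the future. The geodesic continues to $t=\infty$, and $\tau=\int e^{2a}dt/E$ diverges.

\section{Localized Pulses}

\subsection{Elementary solutions}

Let $\hat f$ and $\hat b$ be polynomials in $x$, the latter of degree $d$. Then $F$ is a polynomial in $\eta$, and $\hat\beta$ contains no power below $\eta^{-d-1}$. The determinants (\ref{Dcomp}) have order at most $d+2$. Their Hankel entries are polynomials in the sines and cosines of $p$ and $q$, multiplied by $e^{-2\tilde f_0}$. The $\tilde f_n$ and the averages in Eq.~(\ref{acomp}) are such polynomials too. The whole metric is therefore elementary.

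Polynomials are dense in $C^\infty[0,1]$, also under the restriction $f(0)=0$, and Eqs.~(\ref{betahat})--(\ref{acomp}) depend continuously on the profiles in that topology. Hence \emph{the functions $a$ and $(G-1)/\Omega$ of any pulse are limits of those of elementary pulses, uniformly on the closed triangle and with all derivatives.}

A simple example is $f=0$, $b=4A/(1+w)^2$, with any real $A$. The determinants are $2\times2$, and the metric is
\[
ds^2=|\Delta_1|^2(dr^2-dt^2)+\frac{|\Delta_0\,t\,dz+i\Delta_2\,r\,d\varphi|^2}{|\Delta_1|^2},
\]
where
\begin{align*}
\Delta_0&=1+iA(1+\cos T)\sin T\sin\Theta\cos\Theta+\tfrac1{16}A^2(1+\cos T)^4\sin^4\Theta,\\
\Delta_1&=1+\tfrac i2A(1+\cos T)(1-\cos\Theta)(\cos T-\cos\Theta+2\cos T\cos\Theta)\\
&\qquad+\tfrac1{16}A^2(1+\cos T)^2(1-\cos\Theta)^2\sin^2T\sin^2\Theta,\\
\Delta_2&=1-iA(1-\cos\Theta)\sin\Theta\sin T\cos T+\tfrac1{16}A^2(1-\cos\Theta)^4\sin^4T .
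\end{align*}
It has no conical deficit. For $A\neq0$ no constant change of Killing basis makes it diagonal. That would confine $Z$ to one geodesic of the hyperbolic half-plane $X>0$. Since $Z=0$ on the axis and $Z=1$ at null infinity, $Z$ would have to be real.

Define the \emph{waveform} $h=h_++ih_\times$ of a pulse by the expansion at fixed $u$,
\[
G=1+\frac{\mathbf h(u)}r+O(r^{-2}),\qquad \mathbf h=\begin{pmatrix}h_+&h_\times\\h_\times&-h_+\end{pmatrix}.
\]
Equivalently, $h=\lim r(1-e^{-2V}D_0)$. Its relation to the Bondi news is worked out in Ref.~\onlinecite{PP}. For the example,
\[
h=\frac{\left[iA+\tfrac14A^2(1-\sin p)^4\right]\cos^3p}{1+iA(1-\sin p)\sin p\cos^2p+\tfrac1{16}A^2(1-\sin p)^4\cos^4p}.
\]
The weak wave is purely $\times$ polarized, and this formula gives its nonlinear conversion into the $+$ polarization exactly.

\subsection{Sandwich waves and tails}

Suppose that both profiles vanish for $w\geq L^2$. Where $|u|\geq L$, all $f_n$ and $c_n$ vanish and $G=1$. Since $\langle1/w\rangle_\theta=1/|t^2-r^2|$, Eq.~(\ref{sola}) gives $a=0$ behind the wave and $a=-2f(0)$ ahead of it. With $f(0)=0$ we obtain a smooth expanding sandwich wave between two regions of Minkowski space. It needs no cosmic string, in contrast to the Robinson--Trautman sandwich wave of Ref.~\onlinecite{GD}.

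Now take any regular solution whose values $W,Q$ at $t=0$ vanish for $r\geq L$, and put
\[
J=2\int_0^\infty Q(0,r)\,r^3dr .
\]
Equation (\ref{data}) gives
\[
e^{2f}=\frac{w^2}{w^2+J^2},\qquad b=\frac J{w^2+J^2}\qquad(w\geq L^2).
\]
The solution is therefore a pulse. For $u\geq L$ only these values of the profiles enter the metric, because $f(0)$ cancels from Eq.~(\ref{sola}). \emph{The region $u\geq L$ thus depends only on $J$, and it is flat if and only if $J=0$.} For the ``only if'' part, note that the axis is totally geodesic. Its Gaussian curvature has magnitude $2|(we^{2f})''|$, which is asymptotic to $4J^2/t^6$.

\subsection{Prescribed waveforms}

\emph{Let $0<u_0<u_1$, and let $h$ be any smooth complex function on $u\geq u_0$ that vanishes for $u\geq u_1$. There is a pulse with $W=Q=a=0$ for $|u|\geq u_1$ whose waveform equals $h$ for $u\geq u_0$.} Some restriction on the range of $u$ is needed, since Eq.~(\ref{aeq}) on $u=0$ forces $|1+h'(0)|=1$.

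We first express the waveform of an arbitrary pulse through a boundary problem. Seek functions $y,\tilde y$ in the Hardy space such that, on the circle,
\begin{equation}
y(1/\zeta)+i\beta\,y(\zeta)=\tilde y(\zeta). \label{bvp}
\end{equation}
The nonpositive Fourier modes say that the Taylor coefficients of $y$ solve $(1+iH_0)y=\tilde y(0)\mathbf e$. The solution is thus unique up to scale, and $D_0=y(0)/\tilde y(0)$. Real M\"obius maps of the disk commute with inversion, so Eq.~(\ref{bvp}) has the same form in $\eta$. Normalized by $\tilde y=1$ at $\eta=0$, its solution is smooth in $p$, $q$ and $|\eta|\leq1$, including $q=\pi/2$.

Write $y^c(\eta)=\overline{y(\bar\eta)}$. The holomorphic function $y\tilde y^c+y^c\tilde y$ equals $|y(\eta)|^2+|y(\bar\eta)|^2$ on the circle, so it is a positive constant. Hence $\tilde y(1)\neq0$, and $\Gamma=e^{-2F}y/\tilde y$ is smooth near $\eta=1$. Introduce
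\[
s=\frac{1+\eta}{(1-\eta)\cos p},\qquad \re s\geq0 .
\]
At $1/s=\cos q$, which is $\zeta=0$, we have $\Gamma=e^{-2V}D_0$. At $1/s=0$ we have $x=\cos^2q$ and $\Gamma=e^{-2f}/(1+i\beta)=1+O(\cos^2q)$. Since $r\cos q\to1/2$, Taylor's theorem shows that the waveform is
\begin{equation}
\tfrac12\lim_{s\to\infty}s\,(1-\Gamma)\big|_{q=\pi/2}. \label{hlim}
\end{equation}
At $q=\pi/2$ the circle is the imaginary $s$ axis, inversion is $s\to-s$, and
\[
w=u^2-s^2,\qquad \beta=-b\,(u-s)^2e^{-2F}.
\]

We now build the profiles from the given $h$ by a matrix version of Abel inversion, in the spirit of Hauser and Ernst's treatment of colliding waves.\cite{HE} Let $\sigma_3=\diag(1,-1)$. For $u\geq u_0$ and $\re s>0$, let $N(u,s)$ be the value at $u'=u$ of the solution of
\[
\frac{dN}{du'}=\frac{[\sigma_3,N]+\mathbf h'(u')N}{s'},\qquad s'=\sqrt{u'^2-u^2+s^2},\qquad N=1\ \text{ for }u'\geq u_1,
\]
with the principal square root. The matrix $N$ has unit determinant, is holomorphic in $s$ and is real for real $s$. It is continuous up to $\re s=0$, because the inverse square root singularity is uniformly integrable. For large $s$, $N=1+\mathbf h(u)/s+O(s^{-2})$.

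For $w\geq u_0^2$ set $\Phi(w)=N(\sqrt w,0)^TN(\sqrt w,0)$ and
\[
e^{-2f}=\Phi_{22},\qquad wb=-\Phi_{21}/\Phi_{22}.
\]
These profiles are smooth, as one sees by using $s'$ as the independent variable, with $du'/s'=ds'/\sqrt{w+s'^2}$. They vanish for $w\geq u_1^2$. Extend them smoothly to $w\geq0$ with $f(0)=0$. The result is a sandwich wave.

To find its waveform, note that $\Psi=N\diag(u'+s',1/(u'+s'))$ obeys $d\Psi/du'=(\sigma_3+\mathbf h')\Psi/s'$. For imaginary $s$ the coefficient is anti-Hermitian on $u<u'<\sqrt w$, so $\Psi^\dagger\Psi$ is constant there. Comparing the two ends gives
\[
(N^\dagger N)_{22}=e^{-F-\bar F},\qquad (N^\dagger N)_{21}=\frac{u-s}{u+s}\,\Phi_{21}=\beta e^{F-\bar F}.
\]
The second row of $N^\dagger=(N^\dagger N)N^{-1}$ now reads
\[
e^{\bar F}\bar N_{12}=\beta e^FN_{22}-e^{-F}N_{21},\qquad e^{\bar F}\bar N_{22}=e^{-F}N_{11}-\beta e^FN_{12}.
\]
Thus the bounded holomorphic functions $y=e^F(N_{22}-iN_{12})$ and $\tilde y=e^{-F}(N_{11}+iN_{21})$ solve Eq.~(\ref{bvp}) at $q=\pi/2$, and
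\[
\Gamma=\frac{N_{22}-iN_{12}}{N_{11}+iN_{21}}=1-\frac{2h(u)}s+O(s^{-2}).
\]
By Eq.~(\ref{hlim}) the waveform is $h$.

\subsection{Waves from arbitrary compact data}

We now drop regularity at $t=0$. \emph{Take smooth Cauchy data for the metric (\ref{metric}) at $t=t_0>0$ that satisfy the constraints, with $W,Q,W_t,Q_t$ vanishing for $r\geq L$. The solution exists for all $t\geq t_0$ and coincides with a pulse for $u\geq t_0$. It falls off as $1/r$, has smooth null infinity and regular timelike infinity, and is future causally geodesically complete.}

\emph{Existence.} For $\mathcal A=\sqrt R\,Z_u/X$ and $\mathcal B=\sqrt R\,Z_v/X$, Eq.~(\ref{ernst}) becomes
\begin{equation}
\mathcal A_v=-\tfrac12\rho_u\mathcal B+\frac{i\mathcal A\im\mathcal B}{\sqrt R},\qquad
\mathcal B_u=-\tfrac12\rho_v\mathcal A+\frac{i\mathcal B\im\mathcal A}{\sqrt R}. \label{AB}
\end{equation}
The nonlinear terms change only phases. Gronwall's inequality therefore bounds $|\mathcal A|$ and $|\mathcal B|$, and a first singularity cannot occur off the axis.

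Near the axis use the Kramer--Neugebauer partner $\mathcal E=t^2e^{2W}+i\chi$, where
\[
\chi_t=\frac{t^3}re^{4W}(r^2Q)_r,\qquad \chi_r=\frac{t^3}re^{4W}(r^2Q)_t,
\]
and $\chi=0$ initially for $r\geq L$. It also solves the Ernst equation. For $t>r$, with time $(t^2+r^2)/2$ and radius $tr$, it is a rotationally symmetric wave map from $2+1$ Minkowski space to the hyperbolic plane. Such maps stay smooth for smooth data of any size,\cite{CTZ,BCM} so a first singularity cannot occur on the axis either. The function $a$ follows from Eq.~(\ref{aeq}) with $\epsilon=1$.

\emph{The region $u\geq t_0$.} Define profiles for $w\geq t_0^2$ by
\[
\mathcal E(\sqrt w,0)=we^{2f}+iw^2b,
\]
and extend them smoothly to $w\geq0$. By Eq.~(\ref{axis}), the regular solution with these profiles has the same $\mathcal E$ on the axis, once a constant is added to its $\chi$. For the difference $\delta\mathcal E$ and any $t_1>t_0$, let
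\[
\mathcal I(r)=\int_{t_0+r}^{t_1-r}\left(|\delta\mathcal E_r|^2+|\delta\mathcal E_t|^2+|\delta\mathcal E|^2\right)dt .
\]
The boundary terms and the term in $1/r$ have a favorable sign, so $\mathcal I'\leq C\mathcal I$. Since $\mathcal I(0)=0$, the two potentials agree for $u\geq t_0$. The axis conditions then make the metrics agree.

We must show that these are pulse profiles. Following the inverse scattering route from Cauchy data to axis data,\cite{Varzugin} fix a large $w$ and put
\[
M=\frac1{\re\mathcal E}\begin{pmatrix}|\mathcal E|^2&\chi\\\chi&1\end{pmatrix},\qquad \lambda=\sqrt{\frac{w-v^2}{w-u^2}} .
\]
The Ernst equation reads $(RM^{-1}M_u)_v+(RM^{-1}M_v)_u=0$. On the triangle $t\geq t_0$, $v<\sqrt w$, it is the integrability condition for
\[
\Psi_u=\tfrac12(\lambda-1)M^{-1}M_u\Psi,\qquad \Psi_v=\tfrac12(\lambda^{-1}-1)M^{-1}M_v\Psi .
\]
On the axis $\lambda=1$, so we may take $\Psi=1$ along it. Because $\int_u^{\sqrt w}\lambda^{-1}dv=O(\sqrt w-u)$, the matrix $\Psi$ extends continuously to the edge $v=\sqrt w$ and tends to $1$ where that edge meets the axis. Along the edge $\lambda=0$, which makes $\Psi^TM\Psi$ constant. So $M(\sqrt w,0)$ equals the value of $\Psi^TM\Psi$ at $t=t_0$, $r=\sqrt w-t_0$.

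On the initial slice,
\[
\Psi_r=\tfrac14\left[(\lambda^{-1}-\lambda)M^{-1}M_t+(\lambda^{-1}+\lambda-2)M^{-1}M_r\right]\Psi .
\]
For $r\leq L$ the coefficient is analytic in $1/w$ and equals $(R/w)M^{-1}M_t+O(w^{-2})$. The value $\Psi_L$ at $r=L$ is therefore analytic in $1/w$ and tends to $1$. Its upper right entry is $O(w^{-2})$, because $R(M^{-1}M_t)_{12}=(r^2Q)_r$ integrates to zero.

For $r\geq L$ we have $M=\diag(t^2,t^{-2})$. Integration out to $r=\sqrt w-t_0$ gives $\Psi=\diag(\psi,1/\psi)\Psi_L$, where
\[
\psi=\frac{w+t_0^2-L^2+\sqrt{(w+t_0^2-L^2)^2-4wt_0^2}}{2t_0\sqrt w}.
\]
The factor $t_0\psi/\sqrt w$ is analytic in $1/w$ and tends to $1$. Hence $M(\sqrt w,0)=\Pi^T\diag(w,1/w)\Pi$, with $\Pi$ analytic in $1/w$, $\Pi\to1$ and $\Pi_{12}=O(w^{-2})$. It follows that
\[
e^{-2f}=\Pi_{22}^2+w^2\Pi_{12}^2,\qquad w^2b=e^{2f}\left(w^2\Pi_{11}\Pi_{12}+\Pi_{21}\Pi_{22}\right)
\]
are analytic in $1/w$, with $f\to0$. These are pulse profiles.

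\emph{The rest of null infinity.} For $u\leq t_0-L$, causality gives $G=1$ and constant $a$. On the strip $t_0-L-1\leq u\leq t_0+1$, for large $v$, put $\kappa=1/v$, $\gamma=\sqrt{1-u^2\kappa^2}$ and $\mathcal C=v\mathcal B$. Equations (\ref{AB}) become
\[
\mathcal A_\kappa=-\frac{u\kappa\,\mathcal C}{\gamma^2}-\frac{2i\mathcal A\im\mathcal C}\gamma,\qquad
\mathcal C_u=-\frac{\mathcal A}{\gamma^2}+\frac{2i\kappa\,\mathcal C\im\mathcal A}\gamma .
\]
The coefficients are smooth at $\kappa=0$. So are the characteristic data, namely $\mathcal C=u/\gamma$ on $u=t_0-L-1$ and the values of $\mathcal A$ on a line of small constant $\kappa>0$. The moduli again obey linear bounds, and each higher derivative obeys a linear system with coefficients already bounded. Thus $\mathcal A$ and $\mathcal C$ are smooth up to $\kappa=0$. Integrating
\[
Z_u=\frac{2\kappa X\mathcal A}\gamma,\qquad a_\kappa=-\frac\kappa2\left(|\mathcal C|^2-\frac{u^2}{\gamma^2}\right)
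\]
shows that $Z$ and $a$ are smooth there, with $Z=1$ at $\kappa=0$.

Consequently $a$ and $(G-1)/\Omega$ are smooth on the closure of the region $t\geq t_0$ in the $(p,q)$ triangle. Timelike infinity is that of the pulse, and the geodesic estimate of Section III applies unchanged.

\section{Discussion}

The resemblance between expanding cylindrical waves and radiation from a compact source survives the full nonlinear coupling of the two polarizations. All compactly supported data, of any strength, produce a $1/r$ wave with a smooth far zone, and their late evolution is one of the pulses found here.

For code testing, the elementary pulses supply every metric component at every point out to null infinity. The sandwich waves supply any chosen signal, such as a chirp or a notch, followed by exactly flat spacetime. Any curvature that a simulation finds behind such a wave is numerical error. Data with $J\neq0$ test instead whether a code resolves a known nonlinear tail.

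Three limits should be noted. For general Cauchy data, the determinant representation is established only for $u\geq t_0$. We make no claim about the limit $|z|\to\infty$ at fixed $u$, or about extensions through $t=0$, where the sources of boost-rotation symmetric spacetimes are usually found. Perturbations that break the cylindrical symmetry are not treated.

\end{document}
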